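# Light-quark corrections to Higgs-boson production in fragmentation beyond NLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the parton-to-Higgs splitting and fragmentation functions beyond $\mathcal O(y_t^2\alpha_s)$. At $\mathcal O(y_t^2\alpha_s^2)$ we obtain the complete splitting function of a light quark and the complete $n_f$ dependence of the top-quark and gluon splitting functions. These follow from closed formulae for the leading-$n_f$ term of every order. The light-quark fragmentation function and the light-flavour part of the gluon fragmentation function are given at $\mathcal O(y_t^2\alpha_s^2)$ for arbitrary masses. At NLO we confirm the published top-quark splitting function and correct the gluon one.

## 1 Introduction

At large transverse momentum, the cross section for a Higgs boson produced with top quarks contains logarithms of $p_T/m$. Perturbative fragmentation functions (FFs) [1] separate these logarithms from a massless hard process and allow them to be resummed.

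The top-to-Higgs FF was studied for a light Higgs boson in Ref. [2] and obtained at LO with both masses in Ref. [3]. Brancaccio, Czakon, Generet and Krämer [4] computed the FFs and splitting functions for $t\to H$ and $g\to H$ at $\mathcal O(y_t^2\alpha_s)$. These were recently applied to hadronic $t\bar tH$ production in Ref. [5], which notes that the other quark flavours enter at NNLO. The three-loop time-like kernels of QCD are known [6], as are the space-like photon-parton kernels [7]. To our knowledge, no $\mathcal O(y_t^2\alpha_s^2)$ parton-to-Higgs kernel or FF has been computed.

In this paper we derive:

- the complete three-loop kernel and the NNLO FF for a light quark;
- the $n_f$ terms of the three-loop top-quark and gluon kernels, and the light-flavour term of the NNLO gluon FF;
- the leading-$n_f$ term of all three kernels at every order in $\alpha_s$.

We also find that the NLO gluon result of Ref. [4] must be corrected. The remaining NNLO colour structures, listed in Section 5, are not computed.

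We use three established ideas: the summation of quark bubbles [8–10], their representation by a massive gluon [11], and the conversion of an integral over a boson virtuality to the $\overline{\rm MS}$ scheme through its $d$-dimensional tail, as done for the photon distribution in Ref. [12].

Section 2 sets up the formalism and Section 3 describes the calculation. The results are in Section 4 and the conclusions in Section 5. The appendices contain the diagrams and the expansions in $\epsilon$.

## 2 The perturbative fragmentation function formalism

We use the Collins–Soper FFs [13] as in Ref. [4], with $\overline{\rm MS}$ couplings $a=\alpha_s/(2\pi)$ and $\hat y=y_t^2/(16\pi^2)$. To first order in $\hat y$,

$$
\frac{dD_{i\to H}}{d\ln\mu^2}=\hat y\sum_k a^kP^{(k)}_{iH}+\sum_{j\ne H}P_{ij}\otimes D_{j\to H},\qquad D_{i\to H}=\hat y\sum_k a^kD^{(k)}_{i\to H}. \tag{2.1}
$$

All kernels are time-like, and the first index is the parent. In $4-2\epsilon$ dimensions, the bare LO top-quark FF is $\hat y\,(z/\epsilon+d)$, where [3,4]

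$$
d(z)=z\left[\frac{(4m_t^2-m_H^2)(1-z)}{\mathcal M^2}-\ln\frac{\mathcal M^2}{\mu^2}\right]+\mathcal O(\epsilon),\qquad \mathcal M^2=z^2m_t^2+(1-z)m_H^2. \tag{2.2}
$$

Let $n_f=n_l+1$ be the number of flavours, and set

$$
b=\tfrac23T_Fn_f,\qquad \rho=ba .
$$

At fixed $\rho$, the leading diagrams for large $n_f$ are the following, with quark bubbles inserted in every gluon propagator:

- $t\to H$: the one-gluon corrections to $t\to tH$;
- $g\to H$: the square of $g^*\to t\bar tH$;
- $q\to H$, with $q$ light: the square of $q\to qg^*$, $g^*\to t\bar tH$.

Without bubbles, the last class is the entire $\mathcal O(y_t^2\alpha_s^2)$ contribution to $q\to H$, since the loop-induced $g^*\to gH$ enters one order later. The same class is the pure-singlet part of $t\to H$. With one bubble, the first two classes give the entire $n_f$ dependence at NNLO.

## 3 Details of the calculation

### 3.1 Notation and definitions

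We write $\bar x=1-x$ for any variable, including $\epsilon$, and $L=\ln z$, $\bar L=\ln\bar z$. The coefficient of $\epsilon^m$ in $X$ is $[X]_m$. Inside a convolution, $z$ denotes the function $z\mapsto z$. We define

$$
\mathcal S(x)=\frac{\pi x}{\sin\pi x},\qquad
g=6e^{\epsilon\gamma_E}\frac{\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)},\qquad r_0=\frac{1+\bar z^2}{z},
$$

$$
R=\frac{(1-\frac23\epsilon)(1-2\epsilon)}{1-\epsilon},\qquad
G=\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)}{g\,\mathcal S(\epsilon)}=\frac{R\,\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)^3\Gamma(1+\epsilon)} . \tag{3.1}
$$

At leading $n_f$ the bare couplings are $a_0=a/(1-\rho/\epsilon)$ and $\rho_0=ba_0$. Each bubble multiplies a gluon propagator by $-(\rho_0g/\epsilon)\,[\mu^2/(-k^2)]^\epsilon$.

### 3.2 Collinear renormalisation

The bare and renormalised FFs are related by

$$
D^B_{i\to H}=Z_{iH}+\sum_{j\ne H}Z_{ij}\otimes D_{j\to H}. \tag{3.2}
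$$

The counterterms are mass-independent pure poles. Since $D^B$ does not depend on $\mu$, a simple pole $\hat y a^k\zeta/\epsilon$ in $Z_{iH}$ gives

$$
P^{(k)}_{iH}=(k+1)\,\zeta . \tag{3.3}
$$

A product of two pure-pole series has no simple pole, so such products can be dropped when extracting $\zeta$. At leading $n_f$, $Z_{gg}=(a/a_0)\,\delta(1-z)$.

### 3.3 Outline of the calculation: the poles of a bubble chain

We show below that, in each channel, the coefficient of $\rho^\ell$ has the form

$$
X_\ell=\epsilon^{-\ell}\sum_{i=0}^\ell(-1)^i\binom{\ell}{i}\varphi(i\epsilon)\int_0^\infty\frac{ds}{s}\Big(\frac{\mu^2}{s}\Big)^{i\epsilon}w(s). \tag{3.4}
$$

Here $\varphi(\sigma)$ is analytic in $\sigma$ and $\epsilon$ near the origin. The function $w$ is finite at $\epsilon=0$ and vanishes at least like a power as $s\to0$. At large $s$ it equals $\sum_jW_j\,(\mu^2/s)^{j\epsilon}$ up to power corrections, where the individual $W_j$ may have poles. Under these conditions,

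$$
X_\ell=\epsilon^{-\ell-1}\sum_jB(j,\ell+1)\,\varphi(-j\epsilon)\,W_j+\text{finite}, \tag{3.5}
$$

with $B$ the Euler beta function.

To prove this, note that the sum over $i$ is an $\ell$-th finite difference in $\sigma=i\epsilon$ with step $\epsilon$. Any function analytic in $(\sigma,\epsilon)$ therefore gives a finite contribution to $X_\ell$. This applies to the integral once the asymptotic form of $w$ has been subtracted for $s>\mu^2$.

The subtracted term integrates to $\sum_jW_j\varphi(\sigma)/(\sigma+j\epsilon)$. Replacing $\varphi(\sigma)$ by $\varphi(-j\epsilon)$ changes it by

$$
\sum_jW_j\,\psi(\sigma,j\epsilon),\qquad \psi(\sigma,\tau)=\frac{\varphi(\sigma)-\varphi(-\tau)}{\sigma+\tau}.
$$

The function $\psi$ is analytic. Each sum $\sum_jW_j(j\epsilon)^m$ is finite, being a logarithmic derivative of the asymptotic form of $w$. Hence this change is analytic too. Finally, $\sum_i(-1)^i\binom\ell i/(i+j)=B(j,\ell+1)$, which gives eq. (3.5).

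### 3.4 The top-quark channel

Let $a_0\hat y_0\mathcal F(\lambda^2)$ be the one-gluon correction to the bare FF for a gluon of mass $\lambda$, written in terms of the top-quark pole mass. We represent a chain of $i$ bubbles, cut or uncut, by continuing

$$
\frac1{(-k^2)^{1+\sigma}}=-\frac{\sin\pi\sigma}{\pi}\int_0^\infty\frac{d\lambda^2\,(\lambda^2)^{-1-\sigma}}{\lambda^2-k^2}
$$

to $\sigma=i\epsilon$. We then integrate by parts and expand $a_0$. The coefficient of $\hat ya\rho^\ell$ is $X_\ell$, with

$$
s=\lambda^2,\qquad w=-\lambda^2\frac{d\mathcal F}{d\lambda^2},\qquad \varphi(\sigma)=\frac{g^{\sigma/\epsilon}}{\mathcal S(\sigma)} .
$$

The function $w$ is finite because the counterterms of $\mathcal F$ do not depend on $\lambda$.

The large-mass expansion [14] has two terms. Either only the gluon loop is hard, or both loops are:

$$
\frac{\mathcal F}{C_F}\to e^{\epsilon\gamma_E}\Gamma(\epsilon)\Big(\frac{\mu^2}{\lambda^2}\Big)^{\epsilon}\big[\mathcal P+M\delta(1-z)\big]\otimes\Big(\frac z\epsilon+d\Big)
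+e^{2\epsilon\gamma_E}\Gamma(1+2\epsilon)\,\mathcal S(\epsilon)\Big(\frac{\mu^2}{\lambda^2}\Big)^{2\epsilon}\frac{\kappa}{\epsilon^2}. \tag{3.6}
$$

The factors $\mathcal P$ and $M$ are the hard corrections to the quark operator and to $y_t^2$. Appendix A gives, exactly in $\epsilon$,

$$
\mathcal P=\Big[z^{-\epsilon}\Big(\bar\epsilon^2\bar z+\frac{2z}{\bar z}\Big)\Big]_+,\qquad M=\frac2{1-\epsilon}+\frac2{2-\epsilon}, \tag{3.7}
$$

and $\kappa=\kappa^W+\kappa^N+\kappa^V$ with

$$
\begin{aligned}
\kappa^W&=-z^{1-2\epsilon}\left[\frac{1-z^\epsilon}{\epsilon}+\int_0^zdx\,\frac{1-x^\epsilon}{1-x}\right],\\
\kappa^N&=-\frac{1+\epsilon}4z^{-\epsilon}\left[(3-\epsilon)z+\bar\epsilon(2+\epsilon)\bar z-2(1-2\epsilon)\,z\,\frac{z^{-\epsilon}-1}{\epsilon}\right],\\
\kappa^V&=\frac{\cos\pi\epsilon}2\,z^{1-\epsilon}\bar z^{-\epsilon}\left[\epsilon^2-3+2\Phi\right],\qquad \Phi=\int_0^1dx\,\frac{z\,x^\epsilon}{\bar z+zx}.
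\end{aligned} \tag{3.8}
$$

We also need $U=\mathcal P\otimes z+Mz$, which is

$$
U=\frac{\bar\epsilon^2(z^{-\epsilon}-z)}{1+\epsilon}+z\left[(2-\bar\epsilon^2)\frac{z^{-\epsilon}-1}{\epsilon}+\frac4{\bar\epsilon}+\frac{1+\epsilon}{2-\epsilon}-2\int_0^z\frac{dx\,x^{-\epsilon}}{1-x}\right]. \tag{3.9}
$$

The poles multiplying $d$ are removed by $Z_{tt}$ and the Yukawa counterterm. That counterterm times $z/\epsilon$ has no simple pole. By eq. (3.5), the simple pole of $Z_{tH}$ at order $\hat ya\rho^\ell$ is therefore that of

$$
\frac{C_F}{\epsilon^{\ell+2}}\left[\frac{GU}{\ell+1}+\frac{2GR\,\kappa}{(\ell+1)(\ell+2)}\right]. \tag{3.10}
$$

### 3.5 The gluon and light-quark channels

Let $a\hat y\,F_P(z,s)\,ds/s$ be the tree-level distribution for a gluon of virtuality $s$ to produce $t\bar tH$ with Higgs momentum fraction $z$. The label $P=T,L$ is the gluon polarisation relative to the light-cone vector $n$, and $T$ is averaged over $2\bar\epsilon$ states.

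At large $s$, the Higgs boson is either collinear to one of the top quarks or emitted at the hard scale. The two regions give (Appendix B)

$$
F_P\to2T_F\,f_P\otimes\left[\Big(\frac{\mu^2}s\Big)^\epsilon\Big(\frac z\epsilon+d\Big)-\Big(\frac{\mu^2}s\Big)^{2\epsilon}\frac E\epsilon\right], \tag{3.11}
$$

$$
f_P=\frac{e^{\epsilon\gamma_E}(z\bar z)^{-\epsilon}}{\Gamma(1-\epsilon)}\pi_P,\quad
\pi_T=1-\frac{2z\bar z}{\bar\epsilon},\quad \pi_L=4z\bar z,\quad
E=\frac{e^{\epsilon\gamma_E}\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)}z^{1-2\epsilon}\bar z^{-\epsilon}. \tag{3.12}
$$

The gluon is time-like and is dressed on both sides of the cut. Summing the phases of $i$ bubbles over the two sides gives $\sin[(i+1)\pi\epsilon]/\sin\pi\epsilon$. The coefficient of $\hat ya\rho^\ell$ in $Z_{gg}^{-1}D^B_{g\to H}$ is then $(\ell+1)X_\ell$, with

$$
w=F_T,\qquad\varphi(\sigma)=g^{\sigma/\epsilon}\frac{\mathcal S(\epsilon)}{\mathcal S(\sigma+\epsilon)} .
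$$

The values $c_j=\varphi(-j\epsilon)$ are

$$
c_1=\mathcal S(\epsilon)/g,\qquad c_2=1/g^2,\qquad c_3=\cos(\pi\epsilon)/g^3 . \tag{3.13}
$$

The poles multiplying $d$ determine $Z_{gt}$. The simple pole of $Z_{gH}$ is that of

$$
\frac{2T_F}{\epsilon^{\ell+2}}\,f_T\otimes\left[c_1z-\frac{c_2E}{\ell+2}\right]. \tag{3.14}
$$

For a light quark, the phase space factorises exactly at the virtual gluon. The azimuthal integration removes the interference between its polarisations. The FFs of a massless quark into a vector of mass $\sqrt s$ (cf. Ref. [15] and Appendix A) are $aC_F(\mu^2/s)^\epsilon$ times $r_T/\epsilon$ or $r_L$, where

$$
r_T=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\,\bar\epsilon\,\bar z^{-\epsilon}\Big(\bar\epsilon z+\frac{2\bar z}z\Big),\qquad
r_L=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\frac{2\bar z^{1-\epsilon}}z . \tag{3.15}
$$

Consider the combination

$$
Q=D^B_{q\to H}-\frac{aC_Fr_0}{\epsilon}\otimes Z_{gg}^{-1}D^B_{g\to H}.
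$$

Its coefficient of $\hat ya^2\rho^\ell$ is $(\ell+1)X_\ell$, with the same $\varphi$ and the finite integrand

$$
w=C_F\left[\frac{(\mu^2/s)^\epsilon r_T-r_0}{\epsilon}\otimes F_T+\Big(\frac{\mu^2}s\Big)^\epsilon r_L\otimes F_L\right]. \tag{3.16}
$$

By eq. (3.5), the poles of $Q$ depend on the masses only through $d$. Hence $Z_{qg}=aC_Fr_0/\epsilon$ at this order in $n_f$, and $Q$ equals $D_{q\to H}$ plus counterterms. Define

$$
h=r_T\otimes f_T+\epsilon\,r_L\otimes f_L .
$$

The simple pole of $Z_{qH}$ is then that of

$$
\frac{2C_FT_F}{\epsilon^{\ell+3}}\left[-c_1r_0\otimes f_T\otimes z+c_2\frac{h\otimes z+r_0\otimes f_T\otimes E}{\ell+2}-\frac{2c_3\,h\otimes E}{(\ell+2)(\ell+3)}\right]. \tag{3.17}
$$

## 4 Results

Applying eq. (3.3) to eqs. (3.10), (3.14) and (3.17) gives the terms with the highest power of $n_f$, for every $\ell\ge0$:

$$
P^{(\ell+1)}_{tH}\Big|_{n_f^\ell}=\frac{C_Fb^\ell}{\ell+1}\Big[G\big((\ell+2)U+2R\kappa\big)\Big]_{\ell+1}, \tag{4.1}
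$$

$$
P^{(\ell+1)}_{gH}\Big|_{n_f^\ell}=2T_Fb^\ell\Big[f_T\otimes\big((\ell+2)c_1z-c_2E\big)\Big]_{\ell+1}, \tag{4.2}
$$

$$
\begin{aligned}
P^{(\ell+2)}_{qH}\Big|_{n_f^\ell}=2C_FT_Fb^\ell\Big[&\frac{\ell+3}{\ell+2}c_2\big(h\otimes z+r_0\otimes f_T\otimes E\big)\\
&-\frac{2c_3}{\ell+2}h\otimes E-(\ell+3)c_1r_0\otimes f_T\otimes z\Big]_{\ell+2}.
\end{aligned} \tag{4.3}
$$

For $\ell=0$ these are the complete kernels.

### The NNLO splitting functions

The expansions of Appendix C give the complete light-quark kernel,

$$
\begin{aligned}
P^{(2)}_{qH}=2C_FT_F\Big\{&-\frac z6L^4-\Big(\frac13-\frac{11}6z\Big)L^3-\Big(1+7z+\frac83z^2\Big)L^2\\
&+\Big(14+59z+\frac{166}9z^2\Big)L+\frac{169}{108z}+\frac{95}2-\frac{33}4z-\frac{1102}{27}z^2\Big\}.
\end{aligned} \tag{4.4}
$$

It vanishes as $C_FT_F\bar z^2/2$ for $z\to1$. At small $z$ it grows as $1/z$, unlike the LO and NLO kernels. The same function is the pure-singlet part of $P^{(2)}_{tH}$.

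With $\mathrm{Li}_2\equiv\mathrm{Li}_2(z)$, the $n_f$ terms of the other two kernels are

$$
\begin{aligned}
P^{(2)}_{tH}\Big|_{n_f}=bC_F\Big\{&\frac12L^2+\frac{67}{12}L+\frac{239}{18}\\
&+z\Big[\mathrm{Li}_3(\bar z)-\mathrm{Li}_3(z)-\zeta_3+(5L+\bar L)\mathrm{Li}_2+\frac13L^3+\frac52L^2\bar L-\frac16\bar L^3+2\zeta_2\bar L\\
&\qquad+\frac{35}3\mathrm{Li}_2+\frac98L^2+\frac72L\bar L-\frac{29}{12}\bar L^2+\frac92\zeta_2+\frac{65}{36}L-\frac{73}9\bar L-\frac{3337}{144}\Big]\Big\},
\end{aligned} \tag{4.5}
$$

$$
\begin{aligned}
P^{(2)}_{gH}\Big|_{n_f}=2bT_F\Big\{&L^2+L\bar L-\frac12\bar L^2+5\zeta_2+\frac{20}3L+\frac{16}3\bar L+\frac{68}9\\
&+z\Big[10\,\mathrm{Li}_3(z)+2\,\mathrm{Li}_3(\bar z)-10\zeta_3+2(L-\bar L)(\zeta_2-\mathrm{Li}_2)+L\bar L^2-\frac43L^3\\
&\qquad+\frac{28}3\mathrm{Li}_2-7L^2+L\bar L-\frac12\bar L^2-\frac{13}3\zeta_2-\frac{50}9L-\frac{68}3\bar L+\frac{26}9\Big]\\
&+z^2\Big[4\,\mathrm{Li}_2-5L^2-2L\bar L+\bar L^2-14\zeta_2+8L+\frac{52}3\bar L-\frac{94}9\Big]\Big\}.
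\end{aligned} \tag{4.6}
$$

### Comparison with known results

For $\ell=0$, eq. (4.1) gives

$$
P^{(1)}_{tH}=C_F\Big[z\Big(\bar L^2-8\,\mathrm{Li}_2-\tfrac12L^2-4L\bar L+3\bar L+\tfrac12L+15\Big)-L-\tfrac{13}2\Big], \tag{4.7}
$$

which agrees with Ref. [4].

The poles multiplying $d$ test the method against known QCD results:

- In the top-quark channel they give $P_{tt}=aC_F\,G\mathcal P$ and $d\ln y_t^2/d\ln\mu^2=-aC_F\,GM$, evaluated at $\epsilon=\rho$. These are the large-$n_f$ results of Refs. [8–10].
- In the gluon channel they give the two-loop term $2bT_F[c_1f_T]_1$ of $P_{gt}$.
- In the light-quark channel they give the two-loop pure-singlet kernel $C_FT_F[h-2r_0\otimes f_T]_1$.

The last two agree with the time-like kernels of Ref. [16].

For the NLO gluon kernel, eq. (4.2) gives

$$
P^{(1)}_{gH}=2T_F\big[zL^2-(1-3z-4z^2)L-4+14z-10z^2\big]. \tag{4.8}
$$

Ref. [4] has instead $2T_F[zL^2-(1+5z)L-6+4z+2z^2]$. Appendix B shows that the interference between emission from the top and from the anti-top contributes

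$$
I=2T_F\big[1+5z-6z^2+2z(2+z)L\big] \tag{4.9}
$$

to eq. (4.8). The published expression is exactly eq. (4.8) minus $2I$. It therefore corresponds to the opposite relative sign of the two amplitudes, which violates the Ward identity given below eq. (B.1). The published $D^{(1)}_{g\to H}$ evolves with that kernel and is affected as well; eq. (4.12) replaces it. We are not aware of an earlier correction.

### The fragmentation functions

For general masses, Appendix B gives in four dimensions

$$
F_P(z,s)=\frac{T_F}{2s}\int_{4m_t^2}^{\bar z(s-m_H^2/z)}du\,\beta\,\mathcal W_P , \tag{4.10}
$$

with $F_P=0$ if the upper limit is below the lower one. The integrands are

$$
\begin{aligned}
\mathcal W_L&=\tfrac12(\Sigma-\mathcal W_\parallel)\sin^2\theta+\mathcal W_\parallel\cos^2\theta,\qquad \mathcal W_T=\tfrac12(\Sigma-\mathcal W_L),\\
\Sigma&=4\Delta(s+2m_t^2)I_2+4(\tau^2+8m_t^2s-2u\Delta)I_1,\\
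\mathcal W_\parallel&=32m_t^2sI_1-\frac{8m_H^2su\Delta}{\Lambda}(I_2-4I_1),
\end{aligned} \tag{4.11}
$$

where

$$
\Delta=4m_t^2-m_H^2,\quad\tau=s-u+m_H^2,\quad\Lambda=\tau^2-4m_H^2s,\quad\beta=\sqrt{1-4m_t^2/u},
$$

$$
\cos\theta=\frac{\tau-2zs}{\sqrt\Lambda},\qquad\omega=\beta\sqrt\Lambda,\qquad I_1=\frac2{\tau\omega}\ln\frac{\tau+\omega}{\tau-\omega},\qquad I_2=\frac8{\tau^2-\omega^2}+2I_1 .
$$

We subtract the four-dimensional limit of eq. (3.11),

$$
\hat F_P=F_P-\theta(s-\mu^2)\,2T_F\,[\pi_P]_0\otimes\Big(d+z\ln\frac{z^2\bar zs}{\mu^2}\Big),
$$

so that $\hat F_P$ is power suppressed at large $s$. In eq. (3.4), the subtracted integral can be taken at $\epsilon=0$. The tail is integrated in $4-2\epsilon$ dimensions using $\int_{\mu^2}^\infty(ds/s)(\mu^2/s)^{j\epsilon}=1/(j\epsilon)$. The counterterms remove its mass-independent poles and the poles multiplying $d$.

With $\tilde g=g\cos\pi\epsilon$, the results are

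$$
D^{(1)}_{g\to H}=\int_0^\infty\frac{ds}s\hat F_T+2T_F\Big\{[f_T]_1\otimes d+\big[f_T\otimes(z-\tfrac12E)\big]_2\Big\}, \tag{4.12}
$$

$$
\begin{aligned}
D^{(2)}_{g\to H}\Big|_{n_l}=\frac43T_Fn_l\Big\{&\int_0^\infty\frac{ds}s\Big(\ln\frac s{\mu^2}-\frac53\Big)\hat F_T+T_F\big[(2-\tilde g)f_T\big]_2\otimes d\\
&+T_F\Big[f_T\otimes\big((2-\tilde g)z-(1-\tfrac23\tilde g)E\big)\Big]_3\Big\},
\end{aligned} \tag{4.13}
$$

$$
\begin{aligned}
D^{(2)}_{q\to H}={}&C_F\int_0^\infty\frac{ds}s\Big\{\Big(r_0\ln\frac{\mu^2}{\bar zs}-r_0-z\Big)\otimes\hat F_T+\frac{2\bar z}z\otimes\hat F_L\Big\}\\
&+2C_FT_F\big[\tfrac12h-r_0\otimes f_T\big]_2\otimes d\\
&+2C_FT_F\Big[h\otimes\big(\tfrac12z-\tfrac13E\big)-r_0\otimes f_T\otimes\big(z-\tfrac12E\big)\Big]_3 .
\end{aligned} \tag{4.14}
$$

These are convergent integrals of elementary functions. They hold for any $m_t>0$ and $m_H\ge0$, without the restriction $m_H<\sqrt2m_t$ of Ref. [4]. Differentiating them with respect to $\ln\mu^2$ gives eq. (2.1) with the kernels (4.8), (4.6) and (4.4), respectively.

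## 5 Conclusions

We have computed the light-quark channel of Higgs-boson fragmentation completely at $\mathcal O(y_t^2\alpha_s^2)$, the order at which it opens. We have also determined the $n_f$ dependence of the other three-loop kernels and the light-flavour part of the NNLO gluon FF. The leading-$n_f$ terms of all three kernels are now known to all orders. At NLO, the top-quark kernel is confirmed independently and the gluon results are corrected.

A full NNLO description still requires:

- the $C_F^2$ and $C_FC_A$ terms of $P^{(2)}_{tH}$;
- the $C_FT_F$ and $C_AT_F$ terms of $P^{(2)}_{gH}$;
- the $n_l$-independent part of $D^{(2)}_{g\to H}$;
- $D^{(2)}_{t\to H}$, apart from its pure-singlet part (4.14).

## A Diagrams with a massive gluon

In the hard region the top quark and the Higgs boson are massless. The parent has momentum $q$, with $n\cdot q=1$ and $s=q^2$. The Higgs boson, quark and gluon have momenta $p,p_1,k$ and fractions $z,z_1,v$. We use Feynman gauge and omit the couplings, $C_F$ and a factor $(\mu^2e^{\gamma_E})^\epsilon$ per loop.

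### A.1 Single emission

Without the Higgs boson, the squared amplitude summed over polarisations is

$$
\frac{2\bar\epsilon(vs-\lambda^2)}{s^2}+\frac{4\bar v}{vs},\qquad s=C^2+\frac{\lambda^2}v .
$$

Its longitudinal part is $4\bar v\lambda^2/(v^2s^2)$. Integrating with $\frac12(v\bar v)^{-\epsilon}d^{2\bar\epsilon}C/\pi^{\bar\epsilon}$ gives eq. (3.15) and the real-emission part of $\mathcal P$.

### A.2 Real corrections

Let $X=p_1+k$, $u=X^2$ and $t=2p\cdot p_1$. The amplitude is

$$
\mathcal A^\mu=\bar u(p_1)\left[\frac{\gamma^\mu\not\!X\not\!q}{us}+\frac{\not\!p\,\gamma^\mu\not\!q}{ts}-\frac{\not\!p\,n^\mu}{tv}\right],\qquad k_\mu\mathcal A^\mu=0 .
$$

We square it with $-g_{\mu\nu}$ and the projector $\frac14\mathrm{Tr}[\not\!n\cdots]$. The measure is

$$
\tfrac12\,dv\,(zz_1v)^{-\epsilon}\,\frac{d^{2\bar\epsilon}A\,d^{2\bar\epsilon}B}{\pi^{2\bar\epsilon}} .
$$

In terms of these rescaled transverse momenta, and with $c^2=zv/(\bar z\bar v)$,

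$$
s=A^2+B^2+\frac{\lambda^2}v,\qquad t=\bar vA^2,\qquad u=\bar z\Big[\big(cA-\sqrt{1-c^2}\,B\big)^2+\frac{\lambda^2}v\Big].
$$

The terms involving the Wilson line are

$$
\sigma^W=\frac{2z}v\left[\frac{\bar z}{us}+\frac{z_1}{ut}+\frac{1+v}{st}+\frac{z\lambda^2}{ust}\right].
$$

With Schwinger parameters the transverse integrals are Gaussian. In units of $\Gamma(1+2\epsilon)(\lambda^2/v)^{-2\epsilon}$,

$$
\frac{\bar z}{us}\to\frac1{2\epsilon^2},\quad\frac1{ut}\to0,\quad\frac{\bar v}{st}\to-\frac1{2\epsilon^2},\quad
\frac{z\lambda^2}{ust}\to-\frac1\epsilon\int_0^1\frac{d\alpha\,c^2\alpha^\epsilon}{1-c^2+\alpha c^2}.
$$

We set $v=\bar zx$ and use

$$
\int_0^1dx\,\frac{(x/\bar x)^\epsilon}{1-\bar yx}=\mathcal S(\epsilon)\frac{y^{-\epsilon}-1}{\epsilon\,\bar y} \tag{A.1}
$$

with $y=z$ and $y=\alpha z$. This gives $\kappa^W$.

For the other terms, define the null vector $N=2q-sn$ and $\nu=p\cdot N=\bar zs-u$. Then $X\cdot N=s-\nu$ and

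$$
s^2\sigma^N=2\bar\epsilon\,\frac{(u-\lambda^2)X\cdot N-u\,p_1\cdot N}{u^2}+\frac{2\bar\epsilon\,\nu}t-\frac{4X\cdot N}u+\frac{\epsilon\,\mathrm{Tr}[\not\!p_1\not\!X\not\!N\not\!p]}{ut}.
$$

We average over the decay angles in the rest frame of $X$. With $r=1-\lambda^2/u$,

$$
\langle p_1\rangle=\frac r2X,\qquad\Big\langle\frac1t\Big\rangle=-\frac{1-2\epsilon}{\epsilon\,r(s-u)},\qquad\Big\langle\frac{\mathrm{Tr}[\not\!p_1\not\!X\not\!N\not\!p]}t\Big\rangle=\frac{4u\nu}{s-u}.
$$

Setting $u=\bar zxs$ leaves

$$
\frac{z^{-\epsilon}}{2\Gamma(2-2\epsilon)}\int_{\lambda^2}^\infty\frac{du\,r^{1-2\epsilon}}{u^{1+2\epsilon}}\int_0^1dx\Big(\frac x{\bar x}\Big)^\epsilon\left[(\bar\epsilon r-4)\Big(\frac zx+\bar z\Big)+\Big(4\epsilon-\frac{2\bar\epsilon(1-2\epsilon)}{\epsilon r}\Big)\frac{\bar z^2\bar x}{1-\bar zx}\right].
$$

Beta integrals and eq. (A.1) give $\kappa^N$.

### A.3 Virtual corrections

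Let $Q^2=-s-i0$, $\Omega_x=\lambda^2+xQ^2$ and $\gamma=1-\alpha-\beta$, where $\alpha,\beta,\gamma\ge0$ are Feynman parameters. Relative to the tree amplitude, the four diagrams are

$$
\begin{aligned}
V_\Sigma&=-\bar\epsilon\,\Gamma(\epsilon)\int_0^1dx\,\bar x^{1-\epsilon}\Omega_x^{-\epsilon},\\
V_Y&=\int d\alpha\,d\beta\,\gamma^{-\epsilon}\Big[(2-\epsilon)^2\Gamma(\epsilon)\Omega_\beta^{-\epsilon}+\Gamma(1+\epsilon)\big(1-(2-\epsilon)\beta\big)Q^2\Omega_\beta^{-1-\epsilon}\Big],\\
V_1&=-\Gamma(\epsilon)\int_0^1\frac{dx}x\,\bar x^{1-\epsilon}\Omega_x^{-\epsilon},\\
V_2&=-\Gamma(1+\epsilon)\int d\alpha\,d\beta\,\frac{\bar z\,\gamma^{-\epsilon}}{\alpha\bar z+\beta}\,Q^2\Omega_\beta^{-1-\epsilon}.
\end{aligned}
$$

They are the self-energy, the Yukawa vertex, and the exchanges between the Wilson line and the parent or the outgoing quark. At $Q^2=0$, the combination $V_\Sigma+2V_1$ supplies the plus prescription in $\mathcal P$, and $2(V_Y+V_\Sigma)=\Gamma(\epsilon)\lambda^{-2\epsilon}M$.

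For $\kappa^V$ we integrate $2\,\mathrm{Re}\,V$ with the LO weight $z(z\bar z)^{-\epsilon}s^{-1-\epsilon}ds/\Gamma(1-\epsilon)$. The wave-function factor of the outgoing quark gives a scaleless integral. Rotating the contour to $Q^2>0$ produces a factor $\cos\pi\epsilon$. In units of $\Gamma(1+2\epsilon)\lambda^{-4\epsilon}$, the integration with $(Q^2)^{-1-\epsilon}dQ^2/\Gamma(1-\epsilon)$ acts as

$$
\Gamma(\epsilon)\Omega_x^{-\epsilon}\to-\frac{x^\epsilon}{2\epsilon^2},\qquad\Gamma(1+\epsilon)Q^2\Omega_x^{-1-\epsilon}\to\frac{x^{\epsilon-1}}{2\epsilon}.
$$

The four diagrams become $\mathcal S(\epsilon)/(4\epsilon^2)$ times

$$
\bar\epsilon^2,\qquad-2\bar\epsilon,\qquad\frac{2\bar\epsilon}\epsilon,\qquad2\Phi-\frac2\epsilon .
$$

Their sum gives $\kappa^V$.

## B The decay $g^*\to t\bar tH$

Let $p_1,p_2$ be the top-quark momenta, $u=(p_1+p_2)^2$ and $t_i=2p\cdot p_i+m_H^2$, so that $t_1+t_2=\tau$. The amplitude, familiar from $e^+e^-\to t\bar tH$ [17], is

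$$
\mathcal A^\mu=\bar u(p_1)\left[\frac{(\not\!p+2m_t)\gamma^\mu}{t_1}+\frac{\gamma^\mu(2m_t-\not\!p)}{t_2}\right]v(p_2). \tag{B.1}
$$

Contracted with $q_\mu$, the two terms give $+\bar uv$ and $-\bar uv$. The Ward identity thus fixes their relative sign.

### B.1 General masses

In four dimensions, the spin sums are

$$
-\mathcal A^\mu\mathcal A^*_\mu=\frac{4\Delta(s+2m_t^2)\tau^2}{(t_1t_2)^2}+\frac{4(\tau^2+8m_t^2s-2u\Delta)}{t_1t_2},
$$

$$
|p\cdot\mathcal A|^2=\frac{8m_t^2\Lambda}{t_1t_2}-\frac{2m_H^2u\Delta\,(t_1-t_2)^2}{(t_1t_2)^2}.
$$

In the $t\bar t$ rest frame, $t_1-t_2=\omega\cos\theta^*$. The angular averages of $1/(t_1t_2)$ and $\tau^2/(t_1t_2)^2$ are $I_1$ and $I_2$.

The averaged tensor is conserved and depends only on $p$ and $q$. It is therefore fixed by its trace $\Sigma$ and by its component along $\vec p$ in the gluon rest frame,

$$
\mathcal W_\parallel=\frac{4s}{\Lambda}\langle|p\cdot\mathcal A|^2\rangle .
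$$

In that frame, $\theta$ is the angle between $\vec p$ and $\vec n$. Projecting on the polarisations gives eq. (4.11). At fixed $z$, the Higgs phase space is $du/(16\pi^2)$ and that of the pair is $\beta/(8\pi)$. Together with $ds/(2\pi)$ and the gluon propagators, this gives eq. (4.10).

### B.2 The massless limit

For vanishing masses and general $\epsilon$,

$$
p\cdot\mathcal A=0,\qquad-\mathcal A^\mu\mathcal A^*_\mu=\frac{4\bar\epsilon}{x\bar x},\qquad x=\frac{t_1}\tau .
$$

The averaged tensor is then transverse to $p$, as for $g^*\to t\bar t$. Set $\xi=1-u/s$ and $\eta=z/\xi$, so that $\sin^2\theta=4\eta\bar\eta$. The projections are $2\pi_P(\eta)/(x\bar x)$, and

$$
F_P=\frac{T_F\,e^{2\epsilon\gamma_E}}{2\Gamma(1-\epsilon)^2}\Big(\frac{\mu^2}s\Big)^{2\epsilon}\int_z^1d\xi\,\big[\bar\xi z(\xi-z)\big]^{-\epsilon}\pi_P(\eta)\int_0^1\frac{2\,dx}{(x\bar x)^{1+\epsilon}} .
$$

This is the second term of eq. (3.11). The first term is the $g^*\to t\bar t$ distribution $T_Ff_P$, convolved with the bare LO FF of either top quark.

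As a check, eq. (4.11) at large $s$ gives $\mathcal W_\parallel\to0$ and

$$
\Sigma\to8\left[\ln\frac{\xi^2\bar\xi s}{\mathcal M^2(\xi)}+\frac{\Delta\,\bar\xi}{\mathcal M^2(\xi)}\right],
$$

which reproduces the four-dimensional limit of eq. (3.11).

### B.3 The interference term

For a transverse polarisation $e$, the massless interference of the two terms in eq. (B.1) is

$$
4+8\,p\cdot e\left[\frac{p_1\cdot e}{t_1}+\frac{p_2\cdot e}{t_2}-\frac{u\,p\cdot e}{t_1t_2}\right].
$$

Averaging over the azimuth of the pair gives $4-16(p\cdot e)^2(s+u)/(s-u)^2$. Averaging over $e$ then gives $4[\pi_T(\eta)-2\bar\xi\eta\bar\eta]$. This has no collinear pole, so it contributes to the kernel directly:

$$
I=2T_F\big[\pi_T\otimes z-2(z\bar z)\otimes(z\bar z)\big]_{\epsilon=0}.
$$

Evaluating the convolutions gives eq. (4.9).

## C Expansions in $\epsilon$

### C.1 The top-quark kernel

Write $U_m=[U]_m$ and $\kappa_m=[\kappa]_m$. We use

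$$
\Phi=-\bar L+\epsilon\,\mathrm{Li}_2(-z/\bar z)-\epsilon^2\mathrm{Li}_3(-z/\bar z)+\dots
$$

and the standard transformations of the arguments. Then $\kappa_0=-U_0/2$ and

$$
\begin{aligned}
U_0={}&1+z\big(\tfrac72+2\bar L-L\big),\\
U_1={}&-3-L+z\big(\tfrac{31}4-2L+\tfrac12L^2-2L\bar L-2\mathrm{Li}_2\big),\\
U_2={}&4+3L+\tfrac12L^2+z\big(\tfrac38+L+L^2-\tfrac16L^3+L^2\bar L+2L\,\mathrm{Li}_2-2\mathrm{Li}_3(z)\big),\\
\kappa_1={}&\tfrac12L-\tfrac14+z\big(-\tfrac14+\tfrac94L+\tfrac32\bar L-\tfrac34L^2+\tfrac12\bar L^2-2\mathrm{Li}_2\big),\\
\kappa_2={}&\tfrac12+\tfrac14L-\tfrac14L^2+z\big(2\mathrm{Li}_3(z)+\mathrm{Li}_3(\bar z)-\zeta_3+(2L+\bar L)\mathrm{Li}_2+\tfrac7{12}L^3+L^2\bar L\\
&-\tfrac16\bar L^3+2\zeta_2\bar L-\tfrac{13}8L^2-\tfrac32L\bar L-\tfrac34\bar L^2+\tfrac92\zeta_2+\tfrac54L+\tfrac14\big).
\end{aligned}
$$

Both $G$ and $R$ equal $1-\frac53\epsilon-\frac13\epsilon^2+\mathcal O(\epsilon^3)$. Equation (4.1) becomes

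$$
P^{(1)}_{tH}=2C_F(U_1+\kappa_1),\qquad
P^{(2)}_{tH}\big|_{n_f}=bC_F\big(\tfrac32U_2+\kappa_2-\tfrac52U_1-\tfrac{10}3\kappa_1-\tfrac{14}9U_0\big).
$$

These are eqs. (4.7) and (4.5).

### C.2 The gluon and light-quark kernels

We take moments $\int_0^1dz\,z^{N-1}$. Let $S_m=S_m(N)$ be the harmonic sums, $\psi'=\zeta_2-S_2$, and

$$
A=\frac1N,\qquad B=\frac1{N+1},\qquad C=\frac1{N+2},\qquad K=\frac2{N(N-1)} .
$$

All the transforms are beta functions. Through $\mathcal O(\epsilon^2)$,

$$
\begin{aligned}
f_T&=e^{\epsilon S_1-\frac32\epsilon^2\psi'}\sum_m\epsilon^mf_m,\qquad f_m=A^{m+1}-2^{m+1}(B^{m+1}-C^{m+1}),\\
f_L&=e^{\epsilon S_1-\frac32\epsilon^2\psi'}\frac{4\bar\epsilon}{(N+1-2\epsilon)(N+2-2\epsilon)},\\
E&=e^{\epsilon S_1-\epsilon^2(\frac52\psi'+\zeta_2)}\frac1{N+1-3\epsilon},\\
(r_T,\,r_L)&=e^{\epsilon S_1+\epsilon^2(\zeta_2-\frac12\psi')}\Big(\bar\epsilon^2\Big[K+\frac1{N+1-\epsilon}\Big],\ \bar\epsilon K\Big),\\
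c_1&=R\,(1+\tfrac32\zeta_2\epsilon^2),\qquad c_2=R^2(1+\zeta_2\epsilon^2).
\end{aligned}
$$

With $k=S_1-\frac53$, eq. (4.2) gives

$$
\frac{P^{(1)}_{gH}}{2T_F}=B(f_1-3Bf_0),
$$

$$
\frac{P^{(2)}_{gH}|_{n_f}}{2bT_F}=B\Big\{2f_2-3Bf_1-9B^2f_0+k(f_1-6Bf_0)+\Big(4\zeta_2-\frac{31}{18}+\frac{S_2-k^2}2\Big)f_0\Big\}.
$$

In eq. (4.3) at $\ell=0$, the exponentials and the $c_j$ cancel. What remains is rational:

$$
\begin{aligned}
\frac{P^{(2)}_{qH}}{2C_FT_F}=B\Big\{&(B+K)\Big[-f_2+\big(\tfrac32B-1\big)f_1+\big(\tfrac12+6B+\tfrac92B^2\big)f_0\Big]\\
&+\tfrac12B^2f_1-\big(B^2+\tfrac52B^3\big)f_0+4K(B-C)(C-2B-1)\Big\}.
\end{aligned}
$$

We invert these by partial fractions, using

$$
\frac1{N^{m+1}}\leftrightarrow\frac{(-L)^m}{m!},\qquad\frac{S_1}N\leftrightarrow-\bar L,\qquad\frac{S_1^2+S_2}N\leftrightarrow\bar L^2,\qquad\frac{\psi'}N\leftrightarrow\mathrm{Li}_2(\bar z).
$$

A further factor $1/N$ acts as $\int_z^1dx/x$, and the shift $N\to N+j$ multiplies by $z^j$. The results are eqs. (4.8), (4.6) and (4.4).
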